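\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\scri}{\Im^+}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sS}{\mathsf S}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gZ}{\mathfrak Z}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\noindent{\LARGE\bf Uniqueness of the pure BMS-invariant state of scalar QFT at null infinity without energy positivity, and the structure of translation-invariant states\par}

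\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small {\bf Abstract.} We study translation-invariant states on the Weyl algebra $\cW(\scri)$ of a scalar field at future null infinity. We assume neither positivity of energy, quasifreeness, regularity, continuity nor decay of correlations.\\
(a) Let $L$ be a lattice of rank four in the translation subgroup of the BMS group. (i) Every $L$-invariant state is, in exactly one way, a mixture of coherent displacements of the state $\lambda$ of Dappiaggi, Moretti and Pinamonti. (ii) Every $L$-invariant factor state is Gaussian. (iii) Every pure $L$-invariant state is a single displacement of $\lambda$. Rank three does not suffice. (iv) The state $\lambda$ is the only pure Poincar\'e-invariant state on $\cW(\scri)$, hence the only pure BMS-invariant one. The Poincar\'e-invariant factor states form a one-parameter family, and all of them are BMS-invariant.\\
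(b) Statements (i)--(iii) also hold for the Klein--Gordon field of any mass $m\geq0$ in Minkowski spacetime. For $m>0$ the Fock vacuum is the only pure translation-invariant state. Thus the spectrum condition follows from purity and translation invariance.}

\section{Introduction.}

\subsection{Summary of the setting and of earlier results}

We work in the framework of \cite{DMP,Mor06}. Fix a Bondi frame $(u,\zeta)$ on $\scri\simeq\bR\times\bS^2$. Let $\mathbf n(\zeta)\in\bR^3$ be the unit vector with stereographic coordinate $\zeta$, and let $\epsilon$ be the area measure. Put
\[
\sS(\scri):=\{\psi\in C^\infty(\scri;\bR)\mid \|\psi\|_\sS^2:=\|\psi\|_2^2+\|\partial_u\psi\|_2^2<\infty\},\qquad
\sigma(\psi,\phi):=\int(\phi\,\partial_u\psi-\psi\,\partial_u\phi)\,du\,d\epsilon ,
\]
where $\|\cdot\|_2$ is the norm of $L^2(du\,d\epsilon)$. The $C^*$-algebra $\cW(\scri)$ is generated by unitaries $W(\psi)$ with
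\[
W(\psi)^*=W(-\psi),\qquad W(\psi)W(\phi)=e^{i\sigma(\psi,\phi)/2}\,W(\psi+\phi).
\]
A BMS transformation $g=(\Lambda,f)$ consists of a Lorentz transformation $\Lambda$, acting conformally on $\bS^2$ with $\Lambda^*\epsilon=\Theta_\Lambda^2\epsilon$, $\Theta_\Lambda>0$, and a supertranslation $f\in C^\infty(\bS^2)$. It acts by
\begin{equation}\label{bms}
g(u,\zeta)=\big(\Theta_\Lambda(\zeta)(u+f(\zeta)),\Lambda\zeta\big),\qquad (A_g\psi)(g(u,\zeta))=\Theta_\Lambda(\zeta)^{-1}\psi(u,\zeta).
\end{equation}
The maps $A_g$ are symplectic and induce automorphisms $W(\psi)\mapsto W(A_g\psi)$. The \emph{translation} $x\in\bR^4$ is the supertranslation $f_x=x^0-\mathbf x\cdot\mathbf n$, and we denote its action on $\psi$ by $\psi_x$. Translations and Lorentz transformations generate the \emph{Poincar\'e subgroup}.

Let $\widehat\psi(E,\zeta):=(2\pi)^{-1/2}\int e^{iEu}\psi\,du$, and define
\[
K\psi:=\sqrt{2E}\,\widehat\psi\,|_{E>0}\in\cH:=L^2(\bR^+\times\bS^2,dE\,d\epsilon).
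\]
The real-linear map $K$ is injective and has dense range \cite{DMP,Mor06}. Identify $(E,\zeta)$ with the null momentum $p=E(1,\mathbf n(\zeta))$ and write $p\cdot x=p^0x^0-\mathbf p\cdot\mathbf x$. Scalar products are antilinear in the first entry. Then
\begin{equation}\label{K}
\sigma(\psi,\phi)=-2\im\ev{K\psi,K\phi},\qquad K\psi_x=V_xK\psi,\qquad (V_xh)(p):=e^{ip\cdot x}h(p).
\end{equation}
Lorentz transformations act unitarily on $\cH$, through their transitive action on $p$ corrected by a Jacobian. The formula
\begin{equation}\label{lambda}
\lambda(W(\psi)):=e^{-\|K\psi\|^2/2}
\end{equation}
defines a pure BMS-invariant state. It is \emph{quasifree}, meaning that the exponent is a real quadratic form in $\psi$. Moretti characterized it as follows.

\begin{theorem}[{\cite[Theorem 3.1(a)]{Mor06}, \cite[Theorem 3.2]{Mor08}}]\label{old}
\emph{Fix a one-parameter group of future-directed timelike translations. Suppose that a state on $\cW(\scri)$ is pure, quasifree and invariant under this group, and that the unitary implementation fixing its GNS vector is strongly continuous with nonnegative generator. Then the state is $\lambda$.}
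\end{theorem}

The proof rests on Kay's uniqueness theorem for one-particle structures \cite{Kay79}. Positivity of energy remains a hypothesis in the monograph \cite{DMP17} and in recent applications \cite{CDF}. Quasifreeness has been dispensed with in related problems, in exchange for other assumptions:
\begin{itemize}
\item Segal \cite{Segal} and Weinless \cite{Weinless} characterize the Fock vacuum among regular states by positivity of energy.
\item Kay \cite{Kay93} derives quasifreeness from conditions on the two-point function.
\item Segal \cite{Segal} and, without regularity, Crismale, Del Vecchio, Monni and Rossi \cite{CDMR} classify the states invariant under the \emph{whole} unitary group of the one-particle space. In \cite{CDMR} the extreme ones are shown to be the isotropic Gaussian states and the trace.
\item Lanford and Robinson \cite{LR} and Haag, Kadison and Kastler \cite{HKK} prove that states of a free gas approach quasifree states in time, assuming quantitative decay of spatial correlations.
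\end{itemize}
We know of no earlier result that singles out $\lambda$, or the Minkowski vacuum, among all pure states by spacetime symmetry alone.

\subsection{Contents of this paper}

We show that invariance under four independent discrete translations forces a factor state to be Gaussian and a pure state to be a displacement of $\lambda$ (Theorem \ref{main}). One boost, together with the time translations, removes the displacement. Hence $\lambda$ is the only pure BMS-invariant state (Theorem \ref{poincare}). Compared with Theorem \ref{old}, these results use more translations but drop quasifreeness, positivity and strong continuity together. With the one-parameter group of Theorem \ref{old}, the last two hypotheses can still be dropped (Proposition \ref{onepar}).

The geometric input is that the mass shell meets each of its nontrivial translates in a null set. Section \ref{prep} uses this to show that the mass-shell component of $W(\psi)\Omega$, where $\Omega$ is the GNS vector, is a multiple of a ``field vector'' depending linearly on $\psi$. This gives an integration-by-parts formula, and the formula implies Gaussianity. Extracting a free field by a mass-shell projection is an idea from Haag--Ruelle theory and the Jost--Schroer theorem \cite{Haag,SW}, where it is used under the spectrum condition. Characterizing Gaussian laws by integration by parts is familiar from Stein's method \cite{Stein}.

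Section \ref{uniq} contains the uniqueness theorems and Section \ref{bulk} their consequences in the bulk. Appendix \ref{chars} treats invariant characters, adapting an argument of Meisters and Schmidt \cite{MS}. Appendix \ref{examples} gives examples that delimit the results.

\section{Some properties of translation-invariant states.}\label{prep}

In this section we use only the following structure, of which $\sS(\scri)$ is an instance with $m=0$.

\medskip
\noindent{\bf (H)} $X=\{p\in\bR^4\mid p\cdot p=m^2,\ p^0>0\}$ with $m\ge0$, and $\cH=L^2(X,\rho)$ with $\rho$ a $\sigma$-finite measure equivalent to $d^3\mathbf p$. The real vector space $\sS$ carries a linear action $\psi\mapsto\psi_x$ of $\bR^4$, a form $\sigma$, and an injective real-linear map $K:\sS\to\cH$ with dense range, such that \eqref{K} holds.

\medskip
\noindent We write $\cW$ for the Weyl algebra of $(\sS,\sigma)$ and $\lambda$ for the pure state \eqref{lambda}. A \emph{lattice} is a group $L=\bZ x_1+\dots+\bZ x_4$, where $x_1,\dots,x_4$ is a basis of $\bR^4$.

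\subsection{The mass shell and ergodicity}

Let $L^*=\{p\mid p\cdot L\subset2\pi\bZ\}$. The dual group of $L$ is the torus $\bT=\bR^4/L^*$, with quotient map $\theta:\bR^4\to\bT$. Extend $\rho$ symmetrically to $Y:=X\cup(-X)$ and put
\[
C:=\theta(Y)\setminus\{0\}.
\]
This is a Borel set and $C=-C$. A complex measure on $\bT$ is \emph{of shell type} if it is the image under $\theta$ of $f\rho$ for some $f\in L^1(Y,\rho)$. For such a measure $\nu$ we write $e^{i\nu}:=\delta_0+\sum_{n\ge1}i^n\nu^{*n}/n!$. The series converges in total variation.

\begin{lemma}\label{shell}
\emph{{\bf (a)} The map $\theta$ is injective on a symmetric Borel set $Y_0\subset Y$ of full measure.\\
{\bf (b)} A measure $\nu$ of shell type has no atoms, and for every finite complex measure $\mu$ on $\bT$}
\begin{equation}\label{conv}
(e^{i\nu}*\mu)(C)=\mu(C)+i\,\nu(\bT)\,\mu(\{0\}).
\end{equation}
\emph{{\bf (c)} For $\psi,\phi\in\sS$ there is a measure $\nu$ of shell type with $\sigma(\psi_x,\phi)=\int e^{ik\cdot x}d\nu(k)$ for all $x\in L$.}
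\end{lemma}

\begin{proof}
For $a\neq0$ the set $Y\cap(Y+a)$ lies in the hyperplane $2p\cdot a=a\cdot a$. Each sheet of $Y$ is a connected analytic hypersurface contained in no hyperplane, so this set is $\rho$-null. Removing these sets for $a\in L^*\setminus\{0\}$ gives (a).

The fibres of $\theta$ are countable, so $\nu$ has no atoms and $\nu(C)=\nu(\bT)$. If $k\ne0$ in $\bT$, then $Y\cap\theta^{-1}(C-k)$ lies in a countable union of the null sets above, so $\nu(C-k)=0$. Hence, for every $\mu$,
\[
(\nu*\mu)(C)=\int\nu(C-k)\,d\mu(k)=\nu(\bT)\,\mu(\{0\}).
\]
For $n\geq2$, apply this to the atomless measure $\nu^{*(n-1)}*\mu$ to get $(\nu^{*n}*\mu)(C)=0$. This proves (b). Part (c) follows from
\[
\sigma(\psi_x,\phi)=i\int_X\big(e^{-ip\cdot x}\,\overline{K\psi}\,K\phi-e^{ip\cdot x}\,K\psi\,\overline{K\phi}\big)\,d\rho.\qedhere
\]
\end{proof}

Let $\omega$ be an $L$-invariant state with GNS triple $(\gH,\Pi,\Omega)$. We omit $\Pi$ and abbreviate $\ev{a}:=\ev{\Omega,a\Omega}$. The lattice is implemented by unitaries $U_x=\int_\bT e^{ik\cdot x}dP(k)$ that fix $\Omega$. Since $L$ is discrete, this requires no continuity. Put
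\[
\gM:=\Pi(\cW)'',\qquad \gZ:=\gM\cap\gM',\qquad \gN:=\gZ',\qquad \gB:=\operatorname{span}\{cW(\phi)\mid c\in\gM',\ \phi\in\sS\}.
\]
Then $\gB$ is a unital $*$-algebra, weakly dense in $\gN=(\gM\cup\gM')''$. The vector $\Omega$ is separating for $\gZ$, and the $U_x$ normalize all four algebras. We call $\omega$ a \emph{factor state} if $\gZ$ is trivial, and \emph{ergodic} if $P(\{0\})$ is the projection onto $\mathbb C\Omega$.

For $a=zW(\psi)$ with $z\in\gZ$, and $b=cW(\phi)$ with $c\in\gM'$, the Weyl relations give
\begin{equation}\label{comm}
a_x\,b=e^{i\sigma(\psi_x,\phi)}\,b\,a_x,\qquad a_x:=U_xaU_x^*.
\end{equation}
The next lemma is a standard consequence of asymptotic commutativity (cf.\ \cite[Section 4.3]{BR}).

\begin{lemma}\label{erg}
\emph{If $\omega$ is a factor state, or is extremal among $L$-invariant states, then it is ergodic.}
\end{lemma}

\begin{proof}
Let $a=W(\psi)$, and let $\bar a_n$ be the average of $a_x$ over the cube $\{\sum n_jx_j\mid |n_j|\le n\}$. By the mean ergodic theorem, $\bar a_n\Omega\to P(\{0\})a\Omega$. By Lemma \ref{shell} and Wiener's theorem on atomless measures, the averages of $|\sigma(\psi_x,\phi)|$ tend to zero. So \eqref{comm} gives $\|[\bar a_n,W(\phi)]\|\to0$ for every $\phi$. The bounded sequence $\bar a_n$ therefore converges strongly to some $\bar a\in\gZ$ with $\bar a\Omega=P(\{0\})a\Omega$. Since $\Omega$ is separating for $\gZ$, the operator $\bar a$ commutes with the $U_x$.

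Under either hypothesis $\bar a$ is a scalar. In the extremal case this is because a nontrivial invariant projection in $\gZ$ would split $\omega$ into distinct invariant states. As the vectors $W(\psi)\Omega$ are total, the claim follows.
\end{proof}

\subsection{Construction of the field vectors}

For the rest of this section $\omega$ is ergodic. Let $e\in\gN$ be the projection onto $\overline{\gZ\Omega}$. It commutes with the $U_x$. The abelian algebra $\gZ e$ has a cyclic vector in $e\gH$, so it is maximal abelian there. Hence for each $b\in\gN$ there is a unique $\bE(b)\in\gZ$ with $ebe=\bE(b)e$. It satisfies
\[
eb\Omega=\bE(b)\Omega,\qquad \bE(b^*)=\bE(b)^*,\qquad \ev{zb}=\ev{z\bE(b)}\quad(z\in\gZ).
\]
For a factor state, $e$ projects onto $\mathbb C\Omega$ and $\bE(b)=\ev b$. In general we set
\[
Q:=(1-e)P(C),
\]
which is an orthogonal projection.

\begin{lemma}\label{key}
\emph{{\bf (a)} Let $\eta,\eta'\in(1-e)\gH$. If $\ev{\eta',b\Omega}=\ev{\Omega,b\eta}$ for all $b\in\gB$, then $\eta=\eta'=0$.\\
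{\bf (b)} For $a=zW(\psi)$ and $b=cW(\phi)$, with $z\in\gZ$ and $c\in\gM'$,}
\begin{equation}\label{basic}
\ev{Qa^*\Omega,b\Omega}-\ev{\Omega,b\,Qa\Omega}=i\,\sigma(\psi,\phi)\,\ev a\ev b .
\end{equation}
\end{lemma}

\begin{proof}
(a) The hypothesis extends by weak continuity to $b\in\gN$. Let $b_1\in\gM$. The choice $b=b_1(1-e)$ gives $\ev{b_1^*\Omega,\eta}=0$, and the choice $b=(1-e)b_1$ gives $\ev{\eta',b_1\Omega}=0$. Now use cyclicity of $\Omega$.

(b) The functions $x\mapsto\ev{a_xb}$ and $x\mapsto\ev{ba_x}$ are the Fourier transforms of the measures
\[
\mu_1(\Delta)=\ev{a^*\Omega,P(-\Delta)b\Omega},\qquad \mu_2(\Delta)=\ev{b^*\Omega,P(\Delta)a\Omega}.
\]
By \eqref{comm} and Lemma \ref{shell}(c), $\mu_1=e^{i\nu}*\mu_2$ with $\nu$ of shell type and $\nu(\bT)=\sigma(\psi,\phi)$. By ergodicity, $\mu_2(\{0\})=\ev a\ev b$. Put $\eta=P(C)a\Omega$ and $\eta'=P(C)a^*\Omega$. Since $C=-C$, formula \eqref{conv} reads
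\[
\ev{\eta',b\Omega}-\ev{\Omega,b\eta}=i\,\sigma(\psi,\phi)\ev a\ev b .
\]
Taking $\phi=0$ shows that the left side vanishes on $\gZ$. Therefore, for every $b\in\gN$,
\[
\ev{e\eta',b\Omega}-\ev{\Omega,be\eta}=\ev{\eta',\bE(b)\Omega}-\ev{\Omega,\bE(b)\eta}=0 .
\]
Subtracting the last two displays gives \eqref{basic}.
\end{proof}

Let $\cD$ be the set of $h\in\cH$ for which there is $\xi\in Q\gH$ such that
\begin{equation}\label{field}
\ev{\xi,b\Omega}-\ev{\Omega,b\,\xi}=-2\im\ev{h,K\phi}\,\ev b\qquad\text{for all } b=cW(\phi),\ c\in\gM',\ \phi\in\sS .
\end{equation}
By Lemma \ref{key}(a) this vector is unique, and we denote it by $\xi_h$. Define
\[
\sS_\omega:=\{\psi\in\sS\mid K\psi\in\cD\},\qquad \xi_\psi:=\xi_{K\psi}.
\]
One may think of $\xi_\psi$ as the field operator applied to $\Omega$, with its central part removed. We do not assume that field operators exist.

\begin{proposition}\label{vectors}
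\emph{{\bf (a)} The map $\cD\ni h\mapsto\xi_h$ is real-linear and closed. For $x\in L$ we have $V_x\cD=\cD$ and $\xi_{V_xh}=U_x\xi_h$.\\
{\bf (b)} If $\psi\notin\sS_\omega$, then $\bE(W(\psi))=0$.\\
{\bf (c)} For $\psi,\phi\in\sS_\omega$ and $z\in\gZ$,}
\begin{equation}\label{stein}
\ev{\xi_\psi,zW(\phi)\Omega}=i\ev{\xi_\psi,\xi_\phi}\ev{zW(\phi)},\qquad
\ev{\Omega,zW(\phi)\xi_\psi}=i\ev{\xi_\phi,\xi_\psi}\ev{zW(\phi)} .
\end{equation}
\end{proposition}

\begin{proof}
(a) Relation \eqref{field} is real-linear and norm-continuous in the pair $(h,\xi)$. Replacing $b$ by $U_x^*bU_x$ in it gives the covariance.

(b) Suppose $\bE(W(\psi))\ne0$, and let $a=\bE(W(\psi))^*W(\psi)$, so that $\ev a>0$. Put $\xi=Qa\Omega/(i\ev a)$ and $\xi'=Qa^*\Omega/(-i\ev a)$. For $b=cW(\phi)$, identity \eqref{basic} becomes
\[
\ev{\xi',b\Omega}-\ev{\Omega,b\xi}=\sigma(\psi,\phi)\ev b .
\]
Write this for $b^*=c^*W(-\phi)$ and take complex conjugates. The result is the same identity with $\xi$ and $\xi'$ exchanged. Lemma \ref{key}(a), applied to the difference of the two, gives $\xi=\xi'$. Hence $\psi\in\sS_\omega$.

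(c) Let $a=zW(\phi)$. Subtract from \eqref{basic}, written for this $a$, the relation \eqref{field} for $h=K\phi$ multiplied by $i\ev a$. Lemma \ref{key}(a) then gives
\[
Q\,zW(\phi)\Omega=i\ev{zW(\phi)}\,\xi_\phi .
\]
The scalar product with $\xi_\psi=Q\xi_\psi$ is the first identity in \eqref{stein}. The second follows by replacing $(z,\phi)$ with $(z^*,-\phi)$ and conjugating.
\end{proof}

\subsection{Gaussian factorization}

\begin{proposition}\label{gauss}
\emph{The operators $Z_\psi:=e^{\|\xi_\psi\|^2/2}\,\bE(W(\psi))$ form a unitary representation of the additive group $\sS_\omega$ in $\gZ$. Moreover $\im\ev{\xi_\psi,\xi_\phi}=\im\ev{K\psi,K\phi}$ for $\psi,\phi\in\sS_\omega$.}
\end{proposition}

\begin{proof}
Fix $\psi\in\sS_\omega$. For $b\in\gN$ put
\[
\beta_s(b):=W(s\psi)\,b\,W(-s\psi),\qquad D(b):=i\big(\ev{\xi_\psi,b\Omega}-\ev{\Omega,b\xi_\psi}\big).
\]

\emph{Step 1: $s\mapsto D\circ\beta_s$ is norm-continuous, and}
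\begin{equation}\label{ftc}
\ev{\beta_t(b)}-\ev b=\int_0^tD(\beta_s(b))\,ds\qquad(b\in\gN).
\end{equation}
For $b=cW(\phi)$ we have $\beta_s(b)=e^{is\sigma(\psi,\phi)}b$, so \eqref{ftc} holds on $\gB$ by \eqref{field}. Thus $|\ev{\beta_t(b)}-\ev b|\le2|t|\,\|\xi_\psi\|\,\|b\|$ on $\gB$, and on $\gN$ by Kaplansky's density theorem. So the functional $\ev{\,\cdot\,}$ has a norm-continuous orbit under $\beta$.

The same is true of $\ev{W(\phi_1)\,\cdot\,W(\phi_2)}$, because $\beta_s$ multiplies Weyl operators by continuous phases. The vectors $W(\phi)\Omega$ are total, so it is true of all vector functionals on $\gN$, and hence of $D$. Consequently both sides of \eqref{ftc} are normal functionals of $b$. They agree on $\gB$, hence on $\gN$.

\emph{Step 2: a differential equation.} Write $F(\phi):=\bE(W(\phi))$. Consider $b=zW(\phi_1)\,e\,W(\phi_2)\in\gN$ with $z\in\gZ$ and $\phi_1,\phi_2\in\sS_\omega$. Then $\ev b=\ev{zF(\phi_1)F(\phi_2)}$, and \eqref{stein} gives
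\begin{align*}
D(b)&=i\ev{\xi_\psi,zF(\phi_2)W(\phi_1)\Omega}-i\ev{\Omega,zF(\phi_1)W(\phi_2)\xi_\psi}\\
&=\big(\ev{\xi_{\phi_2},\xi_\psi}-\ev{\xi_\psi,\xi_{\phi_1}}\big)\ev b .
\end{align*}
Now take $b=zW(\phi)\,e\,W(\psi)$ with $\phi\in\sS_\omega$. Up to a phase, $\beta_s(b)$ has the form just considered, with $\phi_1=\phi+s\psi$ and $\phi_2=(1-s)\psi$. By Step 1, the function $y(s):=\ev{\beta_s(b)}$ is $C^1$ and satisfies
\[
y'(s)=\big((1-2s)\|\xi_\psi\|^2-\ev{\xi_\psi,\xi_\phi}\big)\,y(s).
\]
Hence $y(1)=e^{-\ev{\xi_\psi,\xi_\phi}}y(0)$. Here $y(0)=\ev{zF(\psi)F(\phi)}$ and $y(1)=\ev{zW(\psi)W(\phi)}$. Since $z$ is arbitrary and $\Omega$ is separating for $\gZ$,
\begin{equation}\label{functional}
e^{i\sigma(\psi,\phi)/2}\,F(\psi+\phi)=e^{-\ev{\xi_\psi,\xi_\phi}}\,F(\psi)F(\phi).
\end{equation}

\emph{Step 3.} With $\phi=-\psi$, equation \eqref{functional} says that $Z_\psi$ is unitary. In particular $F$ vanishes nowhere on $\sS_\omega$. Take $h=K\psi$ and $b=F(\phi)^*W(\phi)$ in \eqref{field}, so that $\ev b\neq0$, and evaluate the left side by \eqref{stein}. This yields $-2\im\ev{\xi_\psi,\xi_\phi}=\sigma(\psi,\phi)$. With this identity, \eqref{functional} becomes $Z_{\psi+\phi}=Z_\psi Z_\phi$.
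\end{proof}

For a measurable function $w:X\to[0,\infty]$ we put, with the convention $\infty\cdot0=0$,
\[
q_w(h):=\int_Xw\,|h|^2d\rho,\qquad \sS_w:=\{\psi\in\sS\mid q_w(K\psi)<\infty\}.
\]

\begin{proposition}\label{cov}
\emph{There is $w:X\to[1,\infty]$ such that $\sS_\omega=\sS_w$ and $\|\xi_\psi\|^2=q_w(K\psi)$ on $\sS_\omega$. It can be chosen so that $q_w$ is the closure of its restriction to $K\sS_\omega$.}
\end{proposition}

\begin{proof}
Let $\cD_0\subset\cD$ be the closure of $K\sS_\omega$ in the graph norm of $h\mapsto\xi_h$. Put $q(h)=\|\xi_h\|^2$ on $\cD_0$ and $q=\infty$ elsewhere. By Proposition \ref{vectors}(a), $q$ is a closed $V_x$-invariant quadratic form on $\cH$ viewed as a real Hilbert space. Also $q(K\psi)<\infty$ exactly when $\psi\in\sS_\omega$.

Let $A\ge0$ be the real-linear self-adjoint operator in $\overline{\cD_0}$ associated with $q$. Let $R$ equal $(1+A)^{-1}$ on $\overline{\cD_0}$ and zero on its real orthogonal complement. Then $R$ commutes with $V_x$ for $x\in L$, and so do its complex-linear part $R_1$ and its antilinear part $R_2$. For a bounded Borel function $g$ on $\bT$, let $M_g$ be multiplication by $g\circ\theta$, and let $g^\dagger(k):=\overline{g(-k)}$. The relations
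\[
R_1M_g=M_gR_1,\qquad R_2M_g=M_{g^\dagger}R_2
\]
hold for trigonometric polynomials. By bounded convergence they hold for all $g$.

The local homeomorphism $\theta$ maps Borel sets to Borel sets. Take for $g$ the indicator function of $\theta(X\cap Y_0)$. By Lemma \ref{shell}(a), $M_g=1$ and $M_{g^\dagger}=0$, so $R_2=0$. By the same lemma the $M_g$ exhaust the maximal abelian algebra $L^\infty(X,\rho)$. So $R=R_1$ is multiplication by a function $r$ with $0\le r\le1$, and $q=q_w$ with $w=r^{-1}-1$.

In particular $\cD_0$ is a complex subspace and $q(ih)=q(h)$. The identity $\im\ev{\xi_h,\xi_{h'}}=\im\ev{h,h'}$ of Proposition \ref{gauss} extends by continuity to $\cD_0$. With $h'=ih$ it gives $\|h\|^2\le\|\xi_h\|\,\|\xi_{ih}\|=q_w(h)$. Hence $w\ge1$ almost everywhere.
\end{proof}

\section{The uniqueness theorem.}\label{uniq}

\subsection{States invariant under a lattice}

Let $\widehat\sS$ be the compact group of all characters of the additive group $\sS$, the latter taken with the discrete topology. Each $\chi\in\widehat\sS$ defines an automorphism $W(\psi)\mapsto\chi(\psi)W(\psi)$, and thus a pure state
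\[
\lambda_\chi(W(\psi)):=\chi(\psi)\,\lambda(W(\psi)).
\]
We call it a \emph{displacement} of $\lambda$. For $\chi=e^{i\ell}$ with $\ell$ linear, it is the coherent state obtained by adding the classical field $\ell$. A state is \emph{even} if it takes the same value on $W(\psi)$ and $W(-\psi)$. A state $\omega$ on $\cW(\scri)$ is \emph{continuous} if $\psi\mapsto\omega(W(\psi))$ is continuous for $\|\cdot\|_\sS$.

\begin{theorem}\label{main}
\emph{Assume (H), for instance $\cW=\cW(\scri)$. Let $L$ be a lattice of translations.\\
{\bf (a)} The formula}
\begin{equation}\label{mix}
\omega=\int_{\widehat\sS}\lambda_\chi\,d\mu(\chi)
\end{equation}
\emph{is a bijection between $L$-invariant Radon probability measures $\mu$ on $\widehat\sS$ and $L$-invariant states $\omega$.\\
{\bf (b)} If $\omega$ is an $L$-invariant factor state, there are a measurable $w:X\to[1,\infty]$ and an $L$-invariant character $\chi$ of $\sS_w$ such that}
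\begin{equation}\label{factor}
\omega(W(\psi))=\chi(\psi)\,e^{-q_w(K\psi)/2}\quad(\psi\in\sS_w),\qquad \omega(W(\psi))=0\quad(\psi\notin\sS_w).
\end{equation}
\emph{{\bf (c)} The pure $L$-invariant states are exactly the $\lambda_\chi$ with $\chi$ invariant under $L$.\\
{\bf (d)} The only pure even $L$-invariant state is $\lambda$. On $\cW(\scri)$ it is also the only pure continuous $L$-invariant state.}
\end{theorem}

\noindent{\bf Remarks.} {\bf (1)} Let $\omega$ be pure and invariant under all translations. By (c), its translations are implemented by the same Fock space unitaries as those of $\lambda$. Strong continuity and the spectrum condition thus hold automatically.\\
{\bf (2)} By (a), $|\omega(W(\psi))|\le\lambda(W(\psi))$ for every $L$-invariant state. No such state is squeezed below the vacuum in any direction.\\
{\bf (3)} The proof of Lemma \ref{erg} shows that, for an $L$-invariant factor state, the averages of $W(\psi_x)$ converge strongly to $\omega(W(\psi))$. So $\omega$ is the only $L$-invariant state in its folium, in analogy with \cite[Theorem 3.1(b)]{Mor06}.

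\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega$ be ergodic. By Propositions \ref{vectors}(b), \ref{gauss} and \ref{cov},
\begin{equation}\label{ergform}
\omega(W(\psi))=e^{-q_w(K\psi)/2}\,\ev{Z_\psi}\quad(\psi\in\sS_w),\qquad\omega(W(\psi))=0\quad(\psi\notin\sS_w).
\end{equation}

(b) A factor state is ergodic by Lemma \ref{erg}, and its $Z_\psi$ are scalars. They define a character of $\sS_w$, which is $L$-invariant because $\omega$ and $q_w$ are.

(a) For any state put $G_\omega(\psi):=\omega(W(\psi))/\lambda(W(\psi))$. If $\omega$ is ergodic, then on $\sS_w$
\[
G_\omega(\psi)=e^{-q_{w-1}(K\psi)/2}\,\ev{Z_\psi}.
\]
Both factors are positive definite functions on $\sS_w$, the first because $w\geq1$. A positive definite function on a subgroup stays positive definite when extended by zero. So $G_\omega$ is positive definite on $\sS$.

The states with positive definite $G_\omega$ form a convex weak-$*$ closed set. By Lemma \ref{erg} this set contains all extremal $L$-invariant states. By the Krein--Milman theorem it contains all $L$-invariant states. Bochner's theorem for the discrete group $\sS$ now gives a unique Radon probability measure $\mu$ with $G_\omega(\psi)=\int\chi(\psi)\,d\mu(\chi)$, which is \eqref{mix}. By uniqueness, $\mu$ is invariant. The converse is immediate.

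(c) The map $\mu\mapsto\omega$ in \eqref{mix} is affine and injective on all Radon probability measures, invariant or not. If $\omega$ is pure, $\mu$ is therefore extremal, that is, a point mass. Conversely, each $\lambda_\chi$ is pure, and it is invariant when $\chi$ is.

(d) If $\lambda_\chi$ is even, $\chi$ is real, so $\chi(\psi)=\chi(\psi/2)^2=1$. Suppose instead that $\lambda_\chi$ is continuous on $\cW(\scri)$. Since $\|K\psi\|\le\|\psi\|_\sS$, the character $\chi$ is continuous. Fix $x\in L\setminus\{0\}$. Then $\chi=1$ on the subspace $\{\psi_x-\psi\mid\psi\in\sS(\scri)\}$. The isometry $\psi\mapsto\psi_x$ multiplies $\widehat\psi$ by $e^{iEf_x(\zeta)}$, which differs from $1$ almost everywhere. It thus has no nonzero fixed vector in the Hilbert completion of $\sS(\scri)$. So the subspace is dense, and $\chi=1$.
\end{proof}

\subsection{Poincar\'e and BMS invariance}

For $1\le c<\infty$ define a state on $\cW(\scri)$ by $\lambda^{(c)}(W(\psi)):=e^{-c\|K\psi\|^2/2}$. Let $\lambda^{(\infty)}$ be the trace, which vanishes on $W(\psi)$ for all $\psi\ne0$.

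\begin{theorem}\label{poincare}
\emph{{\bf (a)} The only pure state on $\cW(\scri)$ invariant under the Poincar\'e subgroup is $\lambda$. In particular, $\lambda$ is the only pure BMS-invariant state.\\
{\bf (b)} For a factor state $\omega$ on $\cW(\scri)$ the following are equivalent:}

\emph{(i) $\omega$ is Poincar\'e-invariant;}

\emph{(ii) $\omega$ is BMS-invariant;}

\emph{(iii) $\omega=\lambda^{(c)}$ for some $c\in[1,\infty]$.}

\noindent\emph{Every $\lambda^{(c)}$ is a factor state.}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{main}(c) the state is some $\lambda_\chi$, and $\chi$ is Poincar\'e-invariant. Proposition \ref{nochar} in Appendix \ref{chars} gives $\chi=1$.

(b) Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and write $\omega$ as in \eqref{factor}, with $w$ from Proposition \ref{cov}. The function $|\omega(W(\psi))|$ determines $\sS_w$ and the restriction of $q_w$ to $K\sS_w$. It therefore determines the closure $q_w$. Hence $q_w$ is Lorentz-invariant, which means that $w\circ\Lambda=w$ almost everywhere for each $\Lambda$. By transitivity and Fubini's theorem, $w$ equals a constant $c\in[1,\infty]$ almost everywhere.

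If $c=\infty$, then $\sS_w=\{0\}$ and $\omega=\lambda^{(\infty)}$. If $c<\infty$, then $\chi$ is a Poincar\'e-invariant character of all of $\sS(\scri)$, so $\chi=1$ and $\omega=\lambda^{(c)}$.

Finally, a quasifree state is a factor state if $\sigma$ extends nondegenerately to the completion of $\sS$ in its covariance norm \cite{MV}. For $c<\infty$ this completion is $\cH$, so the criterion applies. For the trace, the vectors $W(\psi)\Omega$ form an orthonormal basis. If $z$ is central, the coefficient of $W(\psi)\Omega$ in $z\Omega$ is unchanged under multiplication by $e^{i\sigma(\phi,\psi)}$, for every $\phi$. It therefore vanishes for $\psi\neq0$, and $z$ is a scalar.
\end{proof}

\subsection{Smaller groups and sharpness}

For quasifree states a one-parameter group is enough. The argument is elementary, and we include it so that Theorem \ref{old} is recovered in full.

\begin{proposition}\label{onepar}
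\emph{Let $x$ be timelike, and let $\omega$ be a pure quasifree state on $\cW(\scri)$ invariant under the translations $tx$, $t\in\bR$. Then $\omega=\lambda$.}
\end{proposition}

\begin{proof}
We may take $x$ future-directed. Write $\omega(W(\psi))=e^{-s(\psi,\psi)/2}$ with $s$ symmetric and bilinear. Positivity of $\omega$ makes $s-\frac i2\sigma$ a positive semidefinite kernel. So $t\mapsto s(\psi,\psi_{tx})-\frac i2\sigma(\psi,\psi_{tx})$ is positive definite on the discrete group $\bR$. It is the Fourier transform of a positive Radon measure $\mu_1$ on the Bohr compactification of $\bR$.

Likewise $t\mapsto\ev{K\psi,K\psi_{tx}}$ is the transform of a positive measure $\mu_2$. Since $p\cdot x>0$ on $X$, the measure $\mu_2$ is concentrated on the $\sigma$-compact image $J$ of $(0,\infty)$, and $J\cap(-J)=\emptyset$. The two functions have the same imaginary part, so $\mu_1$ and $\mu_2$ have the same odd part. Therefore
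\[
s(\psi,\psi)\ge\mu_1(J)-\mu_1(-J)=\mu_2(J)=\|K\psi\|^2 .
\]
Thus $G_\omega$ is a positive definite Gaussian, and $\omega$ has the form \eqref{mix}. As in Theorem \ref{main}(c) and (d), purity and evenness give $\omega=\lambda$.
\end{proof}

The following facts are proved in Appendix \ref{examples}.

\begin{proposition}\label{sharp}
\emph{On $\cW(\scri)$ the following hold.\\
{\bf (a)} Every discrete group of translations of rank at most three leaves invariant a pure, even, continuous state that is not Gaussian. So rank four is necessary in Theorem \ref{main}.\\
{\bf (b)} Some $\lambda_\chi\neq\lambda$ is invariant under all supertranslations. So supertranslations cannot replace the Poincar\'e subgroup in Theorem \ref{poincare}(a).\\
{\bf (c)} There is an extremal BMS-invariant state that is even and continuous but not Gaussian. So ``factor'' cannot be weakened to ``extremal invariant'' in Theorem \ref{poincare}(b).}
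\end{proposition}

\section{Consequences for fields in the bulk.}\label{bulk}

Let $M$ be an asymptotically flat spacetime for which the Weyl algebra of the conformally coupled massless field embeds in $\cW(\scri)$ by a map $\imath$ sending Weyl generators to Weyl generators. Sufficient conditions are given in \cite[Theorem 4.1]{Mor06}. The state $\lambda_M:=\lambda\circ\imath$ is the preferred state of \cite{Mor06,Mor08}. By Theorem \ref{poincare}, it is the only bulk state induced by a pure BMS-invariant state. By Theorem \ref{main}(a), every bulk state induced by a translation-invariant boundary state is a mixture of displacements of $\lambda_M$.

In Minkowski spacetime our results apply directly, and also to massive fields. For $m\geq0$ let
\[
\sS_m:=C_0^\infty(\bR^4;\bR)\big/(\partial_t^2-\Delta+m^2)C_0^\infty(\bR^4;\bR).
\]
Let $Kf$ be the suitably normalized restriction of the Fourier transform of $f$ to $X$. This is the usual one-particle structure of the Klein--Gordon field. It satisfies (H), and $\lambda$ is the Fock vacuum.

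\begin{theorem}
\emph{Theorem \ref{main} holds on the Weyl algebra of $\sS_m$. Moreover:\\
{\bf (a)} If $m>0$, the Fock vacuum is the only pure state invariant under all translations.\\
{\bf (b)} If $m=0$, the pure states invariant under all translations are exactly $W(f)\mapsto\chi_0(\int f)\,\lambda(W(f))$, with $\chi_0$ an arbitrary character of the discrete group $\bR$.}
\end{theorem}

\begin{proof}
By Theorem \ref{main}(c) it suffices to find the translation-invariant characters $\chi$. A test function with zero integral is the divergence of a compactly supported smooth vector field. Apply the proof of Lemma \ref{diff} to each term of the divergence, with $u$ replaced by the relevant coordinate and $\bS^2$ by $\bR^3$. All functions constructed there then have compact support. So the test function is a finite sum of differences $f_x-f$, as first shown by Meisters \cite{Meisters}. Hence $\chi(f)=\chi_0(\int f)$ for a character $\chi_0$ of $\bR$. This expression descends to $\sS_m$ exactly when $\chi_0(m^2\int f)=1$ for all $f$. The condition forces $\chi_0=1$ if $m>0$ and is empty if $m=0$.
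\end{proof}

\section{Discussion and open issues.}

For a linear scalar field, translation invariance leaves only classical freedom. By \eqref{ergform}, an ergodic state consists of a Gaussian state, with occupation number $(w(p)-1)/2$ at momentum $p$, and an independent classical random field that lives in the centre. Purity eliminates the occupation number and makes the classical field deterministic. This is why no stability condition is needed to select $\lambda$.

Three questions remain open here. First, we have not decided whether a pure even state invariant under a \emph{continuous} one-parameter group of timelike translations must be $\lambda$. The example in Proposition \ref{sharp}(a) is invariant only under a discrete group. Second, Theorem \ref{main}(a) reduces the description of all BMS-invariant states to that of the BMS-invariant probability measures on $\widehat\sS$. Proposition \ref{sharp}(c) shows that these go beyond Gaussian mixtures, and we have not classified them. Third, phase spaces with memory, such as the one quantized in \cite{AeS}, contain elements of infinite one-particle norm and fall outside (H).

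\appendix

\section{Invariant characters of $\sS(\scri)$}\label{chars}

Write $(\tau_a\psi)(u,\zeta):=\psi(u+a,\zeta)$. The characters considered here are not assumed to be continuous. The choice of three generic shifts in the next proof is taken from \cite{MS}.

\begin{lemma}\label{diff}
\emph{Let $R$ be real, smooth and square integrable on $\scri$, with $\partial_uR\in\sS(\scri)$. Then $\partial_uR$ is a sum of four terms $(\tau_a-1)v$ with $a\in\bR$ and $v\in\sS(\scri)$.}
\end{lemma}

\begin{proof}
Choose $\eta\in C_0^\infty((-1,1))$ whose translates $\eta_n(u):=\eta(u-n)$, $n\in\bZ$, sum to $1$. Put $r_n:=\partial_u(\eta_nR)$. Then $\partial_uR=\sum_nr_n$ and $\sum_n\|r_n\|_\sS^2<\infty$. The periodization of $r_n$ is smooth and has zero mean in $u$:
\[
\sum_{l\in\bZ}\tau_lr_n=\sum_{k\ne0}c_{nk}(\zeta)e^{2\pi iku}.
\]
The numbers $\gamma_k:=\sum_n\|c_{nk}\|_{L^2(\bS^2)}^2$ satisfy $\sum_kk^2\gamma_k<\infty$.

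For $a\in[0,1]^3$ let $d_k(a):=\sum_{j=1}^3|e^{2\pi ika_j}-1|^2$. The integral of $1/d_k$ over $[0,1]^3$ is finite and independent of $k\ne0$. So we can fix $a$ such that
\[
\sum_{k\neq0}\frac{k^{-2}+k^2\gamma_k}{d_k(a)}<\infty .
\]
In particular $1/d_k=O(k^2)$. Hence the real periodic functions
\[
v_{jn}:=\sum_{k\ne0}\frac{e^{-2\pi ika_j}-1}{d_k}\,c_{nk}\,e^{2\pi iku}
\]
are smooth. They satisfy $\sum_j(\tau_{a_j}-1)v_{jn}=\sum_l\tau_lr_n$ and $\sum_{j,n}\|\eta_nv_{jn}\|_\sS^2<\infty$.

The function $s_n:=r_n-\sum_j(\tau_{a_j}-1)(\eta_nv_{jn})$ is supported in $n-2\le u\le n+1$ and has zero periodization. Therefore
\[
t_n:=\sum_{l\ge1}\tau_{-l}s_n=-\sum_{l\ge0}\tau_ls_n
\]
is supported in $|u-n|\le1$, with $(\tau_1-1)t_n=s_n$ and $\|t_n\|_\sS\le3\|s_n\|_\sS$. The supports have bounded overlap, so $t:=\sum_nt_n$ and $v_j:=\sum_n\eta_nv_{jn}$ belong to $\sS(\scri)$. Summing over $n$ gives $\partial_uR=(\tau_1-1)t+\sum_j(\tau_{a_j}-1)v_j$.
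\end{proof}

Fix $0<\kappa<1$, and let $B$ be the action \eqref{bms} of the boost $\zeta\mapsto\kappa\zeta$. Its conformal factor is
\[
\Theta_\kappa(\zeta)=\frac{\kappa(1+|\zeta|^2)}{1+\kappa^2|\zeta|^2}\in[\kappa,\kappa^{-1}].
\]

\begin{proposition}\label{nochar}
\emph{A character $\chi$ of $\sS(\scri)$ that is invariant under $B$ and under all $\tau_a$ is trivial.}
\end{proposition}

\begin{proof}
A partition of unity splits any element of $\sS(\scri)$ into four pieces supported in the sets $\{\pm u\ge-1\}\times\{|\zeta|^{\pm1}\le2\}$. The reflections $u\mapsto-u$ and $\zeta\mapsto1/\zeta$ normalize the group generated by $B$ and the $\tau_a$. After a reflection and a translation, it thus suffices to prove $\chi(\psi)=1$ for $\psi$ supported in $\{u\ge0,\ |\zeta|\le2\}$.

The functions $\psi_n:=B^n\psi$, $n\geq0$, are supported in $u\ge0$, and
\[
\|\psi_n\|_2^2=\int\Theta_{\kappa^n}\,\psi^2\,du\,d\epsilon\le5\kappa^n\|\psi\|_2^2 .
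\]
Choose $j\in C_0^\infty((0,1))$ with $j\ge0$ and $\int j=1$, and put $\phi_n:=\int j(s)\,\tau_{-n-s}\psi_n\,ds$. Then $\phi_n$ is smooth and supported in $u\ge n$, and $\|\phi_n\|_\sS\le(1+\|j'\|_{L^1})\|\psi_n\|_2$. Hence $\phi:=\sum_{n\ge0}\phi_n$ lies in $\sS(\scri)$.

Let $(Ig)(u,\zeta):=\int_0^ug(u',\zeta)\,du'$. For $s\geq0$ we have $I(\tau_{-s}\psi_n-\psi_n)=-\int_0^s\tau_{-s'}\psi_n\,ds'$. Therefore
\[
\|I(\phi_n-\psi_n)\|_2\le(n+1)\|\psi_n\|_2 .
\]
Moreover $(IBg)(\Theta_\kappa u,\kappa\zeta)=(Ig)(u,\zeta)$, so $\|IBg\|_2\le\kappa^{-3/2}\|Ig\|_2$. It follows that the smooth functions
\[
R_n:=I(\phi_{n+1}-B\phi_n)=I(\phi_{n+1}-\psi_{n+1})-IB(\phi_n-\psi_n)
\]
have summable $L^2$ norms. The first expression shows that $R_n$ is supported in $u\ge\kappa n$. So $R:=I(\phi_0-\psi)+\sum_{n\geq0}R_n$ is smooth and square integrable, and
\[
\partial_uR=\phi-B\phi-\psi\in\sS(\scri).
\]
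Lemma \ref{diff} gives $\chi(\partial_uR)=1$, and boost invariance gives $\chi(\phi-B\phi)=1$. Hence $\chi(\psi)=1$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{examples}

\noindent{\em Proof of (a).} We may assume that the group is $G=\bZ x_1+\bZ x_2+\bZ x_3$ with independent generators. Let $v$ span the kernel of the linear map $p\mapsto(p\cdot x_j)_{j=1}^3$. On the cone $X$ this map is a local diffeomorphism outside the null set $p\cdot v=0$. The image of the regular part is a nonempty open cone, so it projects onto $(\bR/2\pi\bZ)^3$. The spectral measure for $G$ of a nowhere vanishing $h_0\in\cH$ thus has an almost everywhere positive density with respect to normalized Haar measure. Divide $h_0$ by the square root of this density, pulled back to $X$. We obtain a vector $h$ whose translates $h_x:=V_xh$, $x\in G$, are orthonormal.

Take the infinite product state with one quantum in each mode $h_x$ and the vacuum on the orthogonal complement of these modes. The one-quantum expectation of a single-mode Weyl operator of amplitude $\alpha$ is $(1-|\alpha|^2)e^{-|\alpha|^2/2}$. So the state is
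\[
\omega(W(\psi))=\lambda(W(\psi))\prod_{x\in G}\big(1-|\ev{h_x,K\psi}|^2\big).
\]
It is even and $G$-invariant. It is not Gaussian, since it has zeros and is regular. The same formula defines a continuous function of $K\psi\in\cH$, so the state is continuous and the tensor product representation of the Weyl relations over $\cH$ is strongly continuous. That representation is irreducible, because it contains an irreducible system of Weyl operators on each tensor factor. Its restriction to the dense subspace $K\sS(\scri)$ is therefore irreducible too, and $\omega$ is pure. \hfill$\Box$

\medskip
\noindent{\em Proof of (b).} Let $N$ be the real span of all differences $A_g\psi-\psi$ with $g$ a supertranslation. Since $|e^{iEf}-1|\le|E|\sup|f|$, every $\phi\in N$ has $\widehat\phi/E\in L^2$. This fails for a nonzero $\psi_0\ge0$ in $C_0^\infty(\scri)$. Choose a linear functional $\ell$ on $\sS(\scri)$ that vanishes on $N$ and has $\ell(\psi_0)=1$, and take $\chi=e^{i\ell}$. \hfill$\Box$

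\medskip
\noindent{\em Proof of (c).} We add to $\lambda$ a classical Poisson noise of pulses. Fix a nonzero real $j\in C_0^\infty(\bR)$ with $\int j=0$. On the space of triples $(a,t,\zeta)\in(0,\infty)\times\bR\times\bS^2$ put
\[
\ell_\psi(a,t,\zeta):=\int j(a(u-t))\,\psi(u,\zeta)\,du,\qquad d\varpi:=a^2\,da\,dt\,d\epsilon .
\]
Plancherel's theorem gives $\int\ell_\psi^2\,d\varpi=c_j\|K\psi\|^2$, where $c_j=2\pi\int_0^\infty|\widehat j(s)|^2s^{-2}ds\in(0,\infty)$. So $\Phi(\psi):=\int(1-\cos\ell_\psi)\,d\varpi$ is finite and continuous, and $e^{-\Phi}$ is positive definite. Hence
\[
\omega(W(\psi)):=e^{-\Phi(\psi)}\lambda(W(\psi))
\]
defines an even continuous state.

For $g=(\Lambda,f)$, formula \eqref{bms} gives $\ell_{A_g\psi}(a/\Theta_\Lambda,\Theta_\Lambda(t+f),\Lambda\zeta)=\ell_\psi(a,t,\zeta)$. This change of variables multiplies $a^2da$, $dt$ and $d\epsilon$ by $\Theta_\Lambda^{-3}$, $\Theta_\Lambda$ and $\Theta_\Lambda^2$ respectively. It preserves $\varpi$, so $\omega$ is BMS-invariant.

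Next,
\[
|\Phi(\psi+\tau_s\phi)-\Phi(\psi)-\Phi(\phi)|\le2\int|\ell_\psi|\,|\ell_{\tau_s\phi}|\,d\varpi\longrightarrow0\qquad(s\to\infty),
\]
because $\ell_{\tau_s\phi}$ is a translate in $t$ of $\ell_\phi\in L^2(\varpi)$. Also $\ev{K\psi,K\tau_s\phi}\to0$ by the Riemann--Lebesgue lemma. Thus $\omega(W(\psi)W(\tau_s\phi))\to\omega(W(\psi))\,\omega(W(\phi))$. The GNS vector therefore spans the space of invariant vectors, and $\omega$ is extremal among BMS-invariant states \cite[Section 4.3]{BR}.

Finally, let $\psi\neq0$. Then $\Phi(s\psi)>0$ for small $s\neq0$, whereas $\Phi(s\psi)/s^2\to0$ as $s\to\infty$ by dominated convergence. So $\omega$ is not Gaussian. \hfill$\Box$

\end{document}
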